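# A short proof of the Enriquez–Etingof theorem on elliptic braid Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Etingof identified the automorphism group of Deligne's fibre functor, on unipotent connections over the configuration space of an elliptic curve, with $\exp(\hat{\mathfrak t}_{1,n})$. They also showed that this identification inverts the monodromy of the KZB connection. We give a short proof that assumes neither the flatness of the KZB connection nor the formality of the braid group. Flatness follows from one residue and one average. The relations of $\mathfrak t_{1,n}$ come from two families of real tori. The existence and triviality of canonical extensions are then consequences.

## 1. The theorem

Let $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with $\operatorname{Im}\tau>0$, and let $n\ge1$. Let $\Delta=\bigcup_{i<j}\Delta_{ij}\subset E^n$ be the union of the diagonals. Put $C_n=E^n\setminus\Delta$ and $\Gamma=\pi_1(C_n,o)$. In a product $\gamma\gamma'$ the loop $\gamma'$ is traversed first, so that parallel transport is a left action. We write $\mathrm i=\sqrt{-1}$, and $p_{ij}=p_i-p_j$ for differences of coordinates.

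Let $\mathcal C$ be the tensor category of unipotent algebraic flat connections on $C_n$, that is, of iterated extensions of $(\mathcal O,d)$. Let $F_o$ be the functor of taking the fibre at $o$. Monodromy gives the Riemann–Hilbert equivalence [D]
$$\mathrm{RH}:\mathcal C\to\mathrm{Uni}(\Gamma)$$
with the finite-dimensional unipotent representations of $\Gamma$. It identifies $\operatorname{Aut}^\otimes(F_o)$ with the prounipotent completion $\Gamma^{\rm un}(\mathbb C)$.

**The Lie algebra.** The complex Lie algebra $\mathfrak t=\mathfrak t_{1,n}$ has generators $x_i,y_i$ and $t_{ij}=t_{ji}$ ($i\ne j$). Its relations, for distinct $i,j,k$, are
$$[x_i,x_j]=[y_i,y_j]=0,\qquad [x_i,y_j]=t_{ij},\qquad [x_i,y_i]=-\sum_{l\ne i}t_{il},$$
$$[x_k,t_{ij}]=[y_k,t_{ij}]=[x_i+x_j,t_{ij}]=[y_i+y_j,t_{ij}]=0 .$$
Identify $\alpha\in(\mathbb C^2)^n$, where $\alpha_i=(p_i,c_i)$, with $\sum_i(p_iy_i+c_ix_i)$. Put $\langle(p,c),(p',c')\rangle=pc'-cp'$. Evaluation on basis vectors shows that the two lines of relations are equivalent to
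$$[\alpha,\beta]=\sum_{i<j}\langle\alpha_{ij},\beta_{ij}\rangle\,t_{ij},\tag{R1}$$
$$[\alpha,t_{ij}]=0\quad\text{if }\alpha_i=\alpha_j.\tag{R2}$$
In particular $\sum_i y_i$ is central.

As in [CEE], grade $\mathfrak t$ by $\deg x_i=\deg y_i=1$. Let $\hat{\mathfrak t}$ be the degree completion and $G=\exp\hat{\mathfrak t}$. Let $\mathrm{Nil}(\mathfrak t)$ be the category of finite-dimensional $\mathfrak t$-modules that are iterated extensions of the trivial one. These are the representations of the prounipotent group $G$.

**The KZB connection.** Let $\theta$ be the odd theta function. It has simple zeros exactly on $\mathbb Z+\tau\mathbb Z$, and
$$\theta'(0)=1,\qquad\theta(p+1)=-\theta(p),\qquad\theta(p+\tau)=-e^{-\pi\mathrm i\tau-2\pi\mathrm ip}\theta(p).$$
For a formal variable $u$, put
$$f(p,c;u)=e^{-cu}\frac{\theta(p+u)}{\theta(p)\theta(u)}-\frac1u=\sum_{m\ge0}f_m(p,c)u^m,$$
$$T_{ij}=f(p_{ij},c_{ij};\operatorname{ad}x_i)\,t_{ij},\qquad A_i(p,c)=y_i-\sum_{j\ne i}T_{ij}.$$
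Let $P$ be the principal $G$-bundle on $E^n$ whose sections are the $G$-valued functions with
$$s(p+e_i)=s(p),\qquad s(p+\tau e_i)=e^{-2\pi\mathrm ix_i}s(p),$$
where $(e_i)$ is the standard basis of $\mathbb C^n$. The KZB connection of [CEE] is $d+\sum_iA_i(p,0)\,dp_i$. We reprove below that it is a flat connection on $P|_{C_n}$.

Fix a lift $p^0\in\mathbb C^n$ of $o$. It trivializes the fibre $P_o$, so the monodromy is a homomorphism $\mu:\Gamma\to G$.

**Deligne's functor.** The universal vector extension of $E$ is
$$E^\#=\mathbb C^2/L,\qquad L=\mathbb Z(1,0)+\mathbb Z(\tau,-2\pi\mathrm i),$$
with coordinates $(p,c)$. Algebraically, it is the affine line bundle over $E$ with fibre coordinate $c-(\theta'/\theta)(p-a)$ over $E\setminus\{a\}$. Its maximal compact subgroup $K=\mathbb RL/L$ projects bijectively onto $E$.

Let $X=(E^\#)^n$, with projection $\rho:X\to E^n$. Put $D_{ij}=\rho^{-1}\Delta_{ij}$, $D=\rho^{-1}\Delta$ and $Y=X\setminus D$. Let $\tilde o\in Y$ be the class of $(p^0,0)$.

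A *canonical extension* of $M\in\mathcal C$ is an algebraic vector bundle $\overline M$ on $X$ that extends $\rho^*M$ and has the following property. Near a general point of each component $\{z=0\}$ of $D$, the connection form in a local frame is
$$R\,\frac{dz}{z}+(\text{a regular form}),$$
where $R$ is regular and is nilpotent on $z=0$.

**Theorem** (Enriquez–Etingof [EE]).

**(a)** *Every $M\in\mathcal C$ has a unique canonical extension $\overline M$. It is a trivial bundle, and $F(M)=H^0(X,\overline M)$ defines an exact faithful tensor functor $F:\mathcal C\to\mathrm{Vec}_{\mathbb C}$.*

**(b)** *Evaluation at $\tilde o$ is an isomorphism of tensor functors $F\simeq F_o$.*

**(c)** *$F$ lifts canonically to a tensor equivalence $\mathcal C\simeq\mathrm{Nil}(\mathfrak t)$. Hence there is a canonical isomorphism $G\simeq\operatorname{Aut}^\otimes(F)$.*

**(d)** *The composite*
$$G\simeq\operatorname{Aut}^\otimes(F)\simeq\operatorname{Aut}^\otimes(F_o)\simeq\Gamma^{\rm un}(\mathbb C)$$
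*is the inverse of the completion of $\mu$.*

The proof also gives a formula for the action in (c). Write the connection on $\overline M=F(M)\otimes\mathcal O_X$ as $d+\omega_M$. Regard $\alpha\in(\mathbb C^2)^n$ as an invariant vector field on $X$. Then $\alpha$ acts on $F(M)$ by
$$\int_{K^n}\omega_M(\alpha).\tag{1}$$
Integrals over compact groups are taken with respect to the Haar probability measure.

## 2. Previous work and what is new

Bezrukavnikov [B] proved $\Gamma^{\rm un}(\mathbb C)\simeq G$ using minimal models. Calaque, Enriquez and Etingof [CEE] showed that $\mu$ induces such an isomorphism. They derive flatness from the dynamical Yang–Baxter equation and Fay's identity, and bijectivity from Birman's presentation of $\Gamma$.

The functor $F$ was proposed by Deligne. The proof of the theorem in [EE] is the only one I know for general $n$. It uses:

- resolution of singularities, Deligne's extension theorem, descent from the resolution, and $H^1(E^\#,\mathcal O)=0$;
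- the determination of all relations among wedge products of logarithmic 1-forms on $X$;
- a bar construction, and the identification with $\mathfrak t$ of a Lie algebra given by infinitely many generators and relations.

Luo [L] and Fonseca–Matthes [FM] prove related results for punctured elliptic curves and their families.

What is new here is the proof, together with formula (1). It uses none of the tools just listed, and it shortens both steps of [CEE] instead of quoting them.

1. **Flatness.** The curvature has no poles, so it is constant. Its average over $K^n$ vanishes term by term. Neither Fay's identity nor the Yang–Baxter equation is needed.
2. **Monodromy.** Relations (R1) and (R2) each come from one family of tori. No presentation of $\Gamma$ is needed.
3. **Extensions.** The first two steps show that every object of $\mathcal C$ is a KZB connection. For these the canonical extension can be written down, so no existence theorem is needed.

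Several ingredients have precedents. The form $\omega$ below and its gauge equivalence with the KZB connection are from [EE]. The comparison of associated graded algebras follows [CEE]. Hain [H, §2] uses product tori to compute $H_1$ of configuration spaces. The functions $f_m|_K$ are those of Brown–Levin [BL], as noted in [FM]. D'Hoker and Schlotterer [DS] prove identities in higher genus by combining holomorphy with the vanishing of integrals.

Besides elementary complex analysis and general position, we use three general facts:

- GAGA [S]: on a projective variety, holomorphic vector bundles, their morphisms and their meromorphic sections are algebraic.
- Tannaka reconstruction [DM, Prop. 2.8]: an affine group scheme is the group of tensor automorphisms of the forgetful functor on its finite-dimensional representations.
- The functor $\mathrm{RH}$ is fully faithful. The statement of the theorem already presupposes this, but Remark 2 gives a direct proof.

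## 3. Functions on $E^\#$

An $L^n$-invariant polynomial in $c$, with coefficients meromorphic in $p$, is a rational function on $X$. Indeed, when it is rewritten in the variables $c_i-(\theta'/\theta)(p_i)$, its coefficients are meromorphic on $E^n$.

The transformation rules of $\theta$ show that $f$ is $L$-invariant. So each $f_m$ is rational on $E^\#$, and it is regular off the fibre over $0\in E$. The definition also gives
$$f(-p,-c;-u)=-f(p,c;u),\qquad \partial_cf=-uf-1,\tag{2}$$
$$f_m=\frac{(-c)^m}{m!\,p}+(\text{holomorphic})\quad\text{near }p=0.\tag{3}$$

**Lemma 1.** *Each $f_m$ is integrable on $K$, and $\int_Kf_m=0$. Every regular function on $X$ is constant.*

*Proof.* Let $h$ be holomorphic off the fibre over $0$. Suppose that on $K\setminus\{0\}$ the function $h$ is bounded and $\partial_ch$ is integrable. We have $d(h\,dp)=\partial_ch\;dc\wedge dp$, and $dc\wedge dp$ restricts to a nonzero invariant 2-form on $K$. Apply Stokes' theorem to $K$ minus a shrinking disc about $0$. The boundary term tends to zero, so
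$$\int_K\partial_ch=0.\tag{4}$$

Near $0$ in $K$ we have $c=O(|p|)$. By (3), $f_0=O(1/|p|)$ is integrable, and $f_m$ is bounded for $m\ge1$. By (2), $f_m=-\partial_cf_{m+1}$. So (4) gives $\int_Kf_m=0$.

A nonzero regular function $h$ on $E^\#$ is a polynomial in $c$, of some degree $r$. Then $\partial_c^rh$ is a nonzero holomorphic function on $E$, hence a nonzero constant. By (4) this forces $r=0$. For $X$, apply this to each factor. ∎

## 4. Flatness

Consider the $\hat{\mathfrak t}$-valued form on $Y$
$$\omega=\sum_i(x_i\,dc_i+A_i\,dp_i).$$
All statements about it are read degree by degree in $\hat{\mathfrak t}$, so all sums are finite.

**Proposition 2.** *The connection $d+\omega$ is flat.*

*Proof.* **Step 1: reduction to the brackets $[A_i,A_j]$.** On the elements $(\operatorname{ad}x_i)^mt_{ij}$ we have $\operatorname{ad}x_j=-\operatorname{ad}x_i$, and $\operatorname{ad}x_l=0$ for $l\ne i,j$. So (2) gives
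$$T_{ji}=-T_{ij},\qquad(\partial_{c_l}+\operatorname{ad}x_l)T_{ij}=(\delta_{lj}-\delta_{li})\,t_{ij}.$$
The first identity shows that $\sum_iA_i=\sum_iy_i$ is central. It also gives
$$\partial_{p_i}A_j-\partial_{p_j}A_i=(\partial_{p_i}+\partial_{p_j})T_{ij}=0\qquad(i\neq j).$$
The second identity, with the relations for $[x_l,y_i]$, gives $(\partial_{c_l}+\operatorname{ad}x_l)A_i=0$. Equivalently,
$$A_i(p,c)=g^{-1}A_i(p,0)\,g,\qquad g=\exp\Big(\sum_lc_lx_l\Big).\tag{5}$$
Since the $x_l$ commute, the curvature is therefore $\sum_{i<j}[A_i,A_j]\,dp_i\wedge dp_j$.

**Step 2: the brackets are constant.** Fix $i\ne j$. We show that no bracket has a pole along $D_{ij}$.

Since $\sum_lA_l$ is central, we can eliminate $A_j$ from all brackets. For $k\ne i,j$, the function $A_k$ has no pole along $D_{ij}$. So only the brackets $[A_i,A_k]$ with $k\ne i,j$ need checking.

By (5) and $L^n$-invariance, we may take $c=0$ and work near a general point of the hyperplane $p_i=p_j$. There (3) gives
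$$A_i=-t_{ij}/p_{ij}+(\text{holomorphic}).$$
On the hyperplane,
$$A_k=y_k-f(p_{ki},0;\operatorname{ad}x_k)[x_i+x_j,y_k]-\sum_{l\ne i,j,k}f(p_{kl},0;\operatorname{ad}x_k)[x_l,y_k].$$
This is a Lie series in $y_k$, $x_i+x_j$ and the $x_l$ with $l\ne i,j$. All of these commute with $t_{ij}$ by (R2). Hence the residue of $[A_i,A_k]$ vanishes.

All the brackets are thus regular on $X$. By Lemma 1 they are constant.

**Step 3: the constants are zero.** Expand $[A_i,A_j]$ using the definition of the $A$'s. The terms $[y_i,y_j]$ and $[T_{ij},T_{ji}]$ vanish. Write $z_i=(p_i,c_i)\in E^\#$. Every remaining term is a constant element of $\mathfrak t$ times either
$$f_m(z_a-z_b)\qquad\text{or}\qquad f_m(z_i-z_k)\,f_{m'}(z_j-z_l)\quad\text{with }\{i,k\}\ne\{j,l\}.$$
The map $z\mapsto z_a-z_b$ is a surjective homomorphism $K^n\to K$. In the second case, $z\mapsto(z_i-z_k,\,z_j-z_l)$ is a surjective homomorphism $K^n\to K^2$. Such maps carry Haar measure to Haar measure.

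By Lemma 1 and Fubini's theorem, every term is integrable over $K^n$ with integral zero. So the constant $[A_i,A_j]$ is zero. ∎

The function $g$ is a global section of $\rho^*P$, because translating $(p_i,c_i)$ by $(\tau,-2\pi\mathrm i)$ multiplies it by $e^{-2\pi\mathrm ix_i}$. By (5),
$$d+\omega=g^{-1}\circ\Big(d+\sum_iA_i(p,0)\,dp_i\Big)\circ g.\tag{6}$$
The left side is $L^n$-invariant and flat. So the KZB formula defines a flat connection on $P|_{C_n}$, and its pullback to $Y$ is $d+\omega$ in the trivialization $g$.

For $\gamma\in\Gamma$, let $[\gamma]$ be its class in $\pi_1(E^n)=\pi_1(X)=L^n$. Lift $\gamma$ to a loop in $Y$ based at $\tilde o$. Since $g(p^0,0)=1$, the transport of $d+\omega$ along this loop is $\mu(\gamma)$. The degree one part of $\omega$ is $\sum_i(x_i\,dc_i+y_i\,dp_i)$. Hence, in the completed enveloping algebra,
$$\mu(\gamma)=1-[\gamma]+(\text{terms of degree}\ge2).\tag{7}$$

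## 5. Monodromy

A *meridian* of $\Delta_{ij}$ is a small positive loop around a general point of $\Delta_{ij}$, joined to $o$ by a path. Since $\Delta_{ij}$ is irreducible, its meridians form a single conjugacy class. Choose one, $m_{ij}$. By general position, $\Gamma\to L^n$ is surjective and its kernel is normally generated by the $m_{ij}$.

**Lemma 3.** *Let $\alpha,\beta\in L^n$.*

1. *There are $a,b\in\Gamma$ with $[a]=\alpha$ and $[b]=\beta$ such that $b^{-1}a^{-1}ba$ is a product of meridians and their inverses. In this product $\Delta_{ij}$ contributes $|d_{ij}|$ factors, each with exponent $\operatorname{sign}d_{ij}$, where $d_{ij}=-\langle\alpha_{ij},\beta_{ij}\rangle/(2\pi\mathrm i)$.*
2. *If $\alpha_i=\alpha_j$, some $a\in\Gamma$ with $[a]=\alpha$ commutes with a meridian of $\Delta_{ij}$.*

*Proof.* Let vectors of $(\mathbb C^2)^n$ act on $E^n$ by translation through their $p$-coordinates.

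1. For general $q\in E^n$, consider the torus
$$(\mathbb R/\mathbb Z)^2\to E^n,\qquad(s,t)\mapsto q+s\alpha+t\beta.$$
By a dimension count, its coordinate loops $a,b$ avoid $\Delta$, and the whole torus avoids the intersections of distinct diagonals. Its composite with $p_{ij}:E^n\to E$ is an affine map of real 2-tori, of degree $d_{ij}$.

   If $d_{ij}=0$, the image of this map is a circle or a point, which misses $0$ for general $q$. Otherwise the map is a covering. The torus then meets $\Delta_{ij}$ transversally in $|d_{ij}|$ points, each with the sign of $d_{ij}$.

   The boundary $b^{-1}a^{-1}ba$ of the unit square is a product of loops, one around each intersection point. Joining $q$ to $o$ gives the claim.

2. For general $q\in\Delta_{ij}$, the loop $q+s\alpha$ lies in $\Delta_{ij}$ and avoids the other diagonals. For small $\varepsilon>0$, the torus
$$(s,t)\mapsto q+s\alpha+\varepsilon e^{2\pi\mathrm it}e_i$$
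therefore lies in $C_n$. Its two coordinate loops commute, and the second is a meridian. ∎

**Proposition 4.** *Restriction along $\mu$ is a tensor equivalence $\mu^*:\mathrm{Nil}(\mathfrak t)\to\mathrm{Uni}(\Gamma)$.*

*Proof.* Apply Lemma 3(1) with $\alpha_i=(1,0)$, $\beta_j=(\tau,-2\pi\mathrm i)$, and all other entries zero, where $i<j$. Then $d_{ij}=-1$ and all other degrees vanish, so $m_{ij}$ is a commutator. Hence $\Gamma^{\rm ab}=L^n$.

Let $I\subset\mathbb C\Gamma$ be the augmentation ideal, and let $\operatorname{gr}\mathbb C\Gamma=\bigoplus_rI^r/I^{r+1}$. This algebra is generated by
$$I/I^2=\Gamma^{\rm ab}\otimes\mathbb C=(\mathbb C^2)^n,$$
where $\gamma-1$ corresponds to $[\gamma]$. Write $\bar\alpha\in I/I^2$ for the element corresponding to $\alpha$.

The map $\gamma\mapsto\gamma-1$ is a conjugation-invariant homomorphism $[\Gamma,\Gamma]\to I^2/I^3$. It sends $b^{-1}a^{-1}ba$ to $[b-1,a-1]$. Let $\bar m_{ij}$ be the image of $m_{ij}$. The two parts of Lemma 3 give, in $\operatorname{gr}\mathbb C\Gamma$,
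$$[\bar\alpha,\bar\beta]=\sum_{i<j}\langle\alpha_{ij},\beta_{ij}\rangle\frac{\bar m_{ij}}{2\pi\mathrm i},\qquad[\bar\alpha,\bar m_{ij}]=0\ \text{ if }\alpha_i=\alpha_j.$$
These hold for lattice vectors, and hence for all vectors by linearity. They are the relations (R1) and (R2).

Let $\mathcal U$ be the enveloping algebra of $\mathfrak t$. We obtain a surjection of graded algebras
$$\varphi:\mathcal U\to\operatorname{gr}\mathbb C\Gamma,\qquad\alpha\mapsto-\bar\alpha,\qquad t_{ij}\mapsto\bar m_{ij}/(2\pi\mathrm i).$$
In the other direction, $\mu$ induces $\operatorname{gr}\mu:\operatorname{gr}\mathbb C\Gamma\to\mathcal U$. By (7), $\operatorname{gr}\mu\circ\varphi$ is the identity in degree one. Since $\mathcal U$ is generated in degree one, it is the identity. So $\varphi$ is also injective, and $\operatorname{gr}\mu$ is its inverse.

It follows that $\mu$ induces isomorphisms
$$\mathbb C\Gamma/I^r\simeq\mathcal U/\mathcal U_{\ge r}\qquad(r\ge1).$$
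As $r$ varies, the finite-dimensional modules over the two sides form $\mathrm{Uni}(\Gamma)$ and $\mathrm{Nil}(\mathfrak t)$ respectively. Finally, restriction along the group homomorphism $\mu$ respects tensor products. ∎

## 6. Proof of the theorem

**Every object is a KZB connection.** For $V\in\mathrm{Nil}(\mathfrak t)$, let $P_V$ be the vector bundle on $E^n$ associated with $P$. By GAGA, this bundle and its meromorphic KZB connection are algebraic. Let $M_V$ be the restriction to $C_n$. A flag in $V$ with trivial quotients shows that $M_V\in\mathcal C$.

The functor $V\mapsto M_V$ is a tensor functor, and $\mathrm{RH}(M_V)=\mu^*V$. By Proposition 4 and the full faithfulness of $\mathrm{RH}$,
$$\mathrm{Nil}(\mathfrak t)\to\mathcal C,\quad V\mapsto M_V,\quad\text{is a tensor equivalence.}\tag{8}$$

**Existence of canonical extensions.** The sections $gv$, for $v\in V$, trivialize $\rho^*P_V$. They are algebraic: in an algebraic local frame of $P_V$, their coordinates are holomorphic and are polynomial in $c$ with meromorphic coefficients.

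By (6), the connection in this trivialization is $d+\omega$, and
$$\omega=\sum_i(x_i\,dc_i+y_i\,dp_i)-\sum_{i<j}T_{ij}\,dp_{ij}.\tag{9}$$
By (3), the poles of this form are logarithmic. Its residues lie in $\hat{\mathfrak t}$, so they act nilpotently on $V$. Thus $V\otimes\mathcal O_X$ is a canonical extension of $M_V$. By (8), every object of $\mathcal C$ has a canonical extension that is a trivial bundle.

**Uniqueness and functoriality.** Let $\overline M,\overline N$ be canonical extensions, and let $h:M\to N$ be a morphism. Suppose $\rho^*h$ has a pole of order $r>0$ along a component $\{z=0\}$ of $D$, with leading coefficient $h_0\ne0$. The coefficient of $z^{-r-1}dz$ in the equation of horizontality gives
$$R_Nh_0-h_0R_M=r\,h_0\qquad\text{on }z=0.$$
The operator $h_0\mapsto R_Nh_0-h_0R_M$ is nilpotent, so this is impossible. As $X$ is smooth, $\rho^*h$ extends uniquely to a morphism $\overline M\to\overline N$.

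So canonical extensions are functorial and unique up to unique isomorphism. The residue $R_M\otimes1+1\otimes R_N$ is nilpotent, so $\overline{M\otimes N}=\overline M\otimes\overline N$.

**Parts (a) and (b).** The bundle $\overline M$ is trivial, and $H^0(X,\mathcal O)=\mathbb C$ by Lemma 1. Hence $\overline M=F(M)\otimes\mathcal O_X$. It follows that the product map
$$F(M)\otimes F(N)\to F(M\otimes N)$$
and the evaluation map $F(M)\to\overline M_{\tilde o}=M_o$ are isomorphisms. They are natural and compatible with each other. Since $F_o$ is exact and faithful, so is $F$.

**Part (c).** We have $F(M_V)=V$, naturally in $V$ and compatibly with tensor products. So the equivalence (8) identifies $F$ with the forgetful functor on representations of $G$. Tannaka reconstruction gives $G\simeq\operatorname{Aut}^\otimes(F)$.

By Lemma 1 and (9), $\int_{K^n}\omega(\alpha)=\alpha$. So the resulting action of $\mathfrak t$ on $F(M)$ is given by (1). It depends neither on the base point nor on a choice of isomorphism $M\simeq M_V$.

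**Part (d).** Let $\Psi:G\to\Gamma^{\rm un}(\mathbb C)$ be the composite isomorphism. Since $g(p^0,0)=1$, the evaluation map $F(M_V)\to F_o(M_V)$ is the identity of $V$. So for $\gamma\in\Gamma$, the automorphism $\Psi(\mu(\gamma))$ acts on $F_o(M_V)=V$ by $\mu(\gamma)$. This is the monodromy of $M_V$ along $\gamma$.

By (8), $\Psi\circ\mu$ is therefore the canonical map $\Gamma\to\Gamma^{\rm un}(\mathbb C)$. By the universal property of the completion, $\Psi\circ\mu^{\rm un}=\mathrm{id}$. Since $\Psi$ is an isomorphism, it is the inverse of $\mu^{\rm un}$. ∎

## 7. Two remarks

**Remark 1: agreement with the constructions of [EE].** There one chooses a resolution $\sigma:\tilde X\to X$ such that $\sigma^{-1}D$ has normal crossings. One takes Deligne's extension on $\tilde X$, which is characterized by logarithmic poles and nilpotent residues, and pushes it down to $X$.

By (3) and (9), the form $\omega$ acting on $V$ is locally
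$$\sum_{i<j} R_{ij}\,d\log h_{ij}+(\text{regular}),$$
where $h_{ij}$ is a local equation of $D_{ij}$. The $R_{ij}$ are strictly triangular in one fixed basis of $V$. So $\sigma^*\omega$ has logarithmic poles and nilpotent residues, and Deligne's extension is $V\otimes\mathcal O_{\tilde X}$. Its direct image is $V\otimes\mathcal O_X$. Thus our $F$ is the functor of [EE]. The form (9) is their universal form, so the isomorphism in (c) is also theirs.

**Remark 2: full faithfulness of $\mathrm{RH}$.** Passing to internal Homs, it suffices to show that a holomorphic horizontal section $s$ of an object of $\mathcal C$ is rational. Choose a frame adapted to the unipotent filtration on a dense Zariski open set $W$. The coordinates of $s$ satisfy $ds_k=\sum_{l<k}\eta_{kl}s_l$, with rational forms $\eta_{kl}$. By induction, it suffices to show that a holomorphic function $h$ on $W$ with rational differential is rational.

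Near a general point of a divisor $\{z=0\}$ in $E^n\setminus W$, the Laurent series of $\partial_zh$ has finite principal part. So the same holds for $h$. Thus $h$ is meromorphic outside a subvariety of codimension at least two. By Levi's extension theorem it is meromorphic on $E^n$, and hence rational.

With this remark, the proof does not use resolution of singularities even indirectly.
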